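\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\BAR}{Bar}

\newtheorem*{THM*}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[LEM]{Remark}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}
\title{Bounded cotangent complexes and Gorenstein duality}
\author{Claude}
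\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homomorphisms $R\to S$ of Noetherian $\QQ$-algebras whose Andr\'e--Quillen homology vanishes in all large degrees, with no assumption on the flat dimension. We prove that they are quasi-Gorenstein: for a surjection of local rings, $\RHom_R(S,R)$ is a shift of $S$. In particular, for any local homomorphism of this kind, $R$ is Gorenstein if and only if $S$ is. This is predicted by a conjecture of D. Quillen, and was known when the homology vanishes above degree two.

For a surjection we also obtain a duality between $\Ext_R(S,-)$ and $\Tor^R(S,-)$, and we prove Quillen's conjecture when $R$ is G-regular.

The results follow from a duality theorem for finitely generated extensions of bounded commutative DG algebras. Its main ingredient is a prolongation along an even variable.
\end{abstract}

\maketitle

\tableofcontents

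\section{Introduction}\label{sec_intro}

The cotangent complex of a homomorphism $R\to S$ of commutative rings, and its homology $D_n(S|R;-)$, were introduced by M. Andr\'e \cite{An} and D. Quillen \cite{Qu}. The homomorphism has \emph{finite Andr\'e--Quillen dimension} if $D_n(S|R;-)=0$, for $n\gg 0$. Quillen made two conjectures about such homomorphisms of finite type between Noetherian rings. The first says that $D_n(S|R;-)=0$, for all $n\geq 3$. The second says that the homomorphism is a local complete intersection, provided it also has finite flat dimension.

The second conjecture was proved by L. Avramov and S. Halperin in characteristic zero \cite{AH} and by Avramov in general \cite{Av2}. Without the bound on the flat dimension much less has been established. The first conjecture was proved when one of the two rings is a complete intersection \cite{Av2}, for quotients of finite complete intersection dimension \cite{So}, and for algebra retracts \cite{AI}.

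Homomorphisms with $D_n(S|R;-)=0$, for $n\geq 3$, are called \emph{quasi-complete intersections} \cite{AHS}. For a surjection of local rings this condition means that $S$ is resolved by the complex of J. Tate \cite{Tate}, which has variables of degree one and two only \cite{BMR}. The quotient $R/(x)$ by an exact zero-divisor is the simplest example of infinite flat dimension. A basic property of these maps is duality. A. Garc\'ia and J. Soto proved that the Gorenstein property passes along them in both directions \cite{GS}, and in fact they are \emph{quasi-Gorenstein} in the sense of Avramov and H.-B. Foxby \cite{AF}, see \cite{GS,AHS}.

Thus the first conjecture predicts a positive answer to the following question.
\begin{quote}
\emph{Is every local homomorphism of finite Andr\'e--Quillen dimension quasi-Gorenstein? In particular, does the Gorenstein property ascend and descend along it?}
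\end{quote}
As far as we know, the answer was available only in the cases where the conjecture itself had been proved. We answer the question for all Noetherian local rings with residue field of characteristic zero. We neither decide nor use Quillen's conjecture, and we do not treat positive residue characteristic.

The results and the method are as follows.

\vspace{0.3cm}
\noindent
\textbf{Duality and the Gorenstein property.}

Our main result is Theorem \ref{thm_surjective}:

\begin{THM*}
Let $R\to S$ be a surjection of Noetherian local rings with residue field $k$ of characteristic zero. Assume that $D_n(S|R;k)=0$, for $n\gg0$, and put $g=\depth R-\depth S$. Then
$$
\RHom_R(S,R)\simeq S[-g].
$$
For a finitely generated $R$-module $M$, the groups $\Tor_i^R(S,M)$ vanish for $i\gg0$ if and only if the groups $\Ext^i_R(S,M)$ do. In this case $\Ext^i_R(S,M)\simeq \Tor^R_{g-i}(S,M)$, for all $i$.
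\end{THM*}

It follows that the source and the target of any local homomorphism of finite Andr\'e--Quillen dimension between Noetherian $\QQ$-algebras have the same Bass numbers, up to a shift. Hence one of them is Gorenstein if and only if the other is (Theorem \ref{thm_local}). Geometrically, $f^!\oO_Y$ is invertible for every separated morphism $f\colon X\to Y$ of finite type between Noetherian $\QQ$-schemes whose cotangent complex is perfect (Theorem \ref{thm_schemes}).

The theorem shows that $S$ has finite Gorenstein dimension over $R$. This proves Quillen's conjecture for the quotients of those local $\QQ$-algebras over which finite Gorenstein dimension implies finite projective dimension (Corollary \ref{cor_G_regular}).

\vspace{0.3cm}
\noindent
\textbf{Two kinds of even variables.}

In characteristic zero the hypothesis of the theorem means that $S$ has a resolution $R[X]$ by a free commutative DG algebra on finitely many variables. We prove duality for any extension $A\subset A[X]$ of this form in which both DG algebras have bounded homology (Theorem \ref{thm_main}). In this generality there are examples of infinite flat dimension with minimal generators of arbitrarily large degree.

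Adjunction of an odd variable is always self-dual. For an even variable $y$, duality can hold for two different reasons. It may happen that later variables kill a power of $y$. Then the extension is perfect, and duality is given by a residue (Proposition \ref{prop_elliptic}). This is the Poincar\'e duality found by S. Halperin for elliptic spaces \cite{Hal}, cf. \cite{FHT}. It may also happen that $y$ kills a class which acts freely, as in Tate's complex. Then duality comes from the operator $\partial/\partial y$ (Proposition \ref{prop_even}). The shifts in the two cases differ by two.

The difficulty is that the two kinds of variables are interleaved. The intermediate algebras can have unbounded homology, and $\partial/\partial y$ need not commute with the differentials of the later variables.

\vspace{0.3cm}
\noindent
\textbf{The prolongation.}

We first show that the kind of $y$ is decided by the class of the cycle $dy$ modulo decomposable elements. If this class is zero, then boundedness forces $y$ to be nilpotent on the fiber (Proposition \ref{prop_nilpotent}). This is a relative of the theorem of Y. F\'elix and S. Halperin on even Gottlieb groups \cite{FH}. Our proof is a nilpotence argument in the spirit of \cite{DGI,Ma}.

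If the class is not zero, we replace every later variable $z$ by a polynomial $z_0+z_1y+z_2y^2+\ldots$ with indeterminate coefficients. This is a truncated form of the model of A. Haefliger for a space of sections \cite{Hae}. The operator $\partial/\partial y$ acts on the new algebra. The main point is that the new algebra is perfect and self-dual over the old one (Proposition \ref{prop_prolongation}). This allows us to remove the variables of $X$ one at a time.

\vspace{0.3cm}
Two appendices contain the standard facts on DG algebras which we use.

\vspace{0.3cm}
\noindent
\textbf{Appendix \ref{sec_Nakayama}.} We prove two forms of Nakayama's lemma for DG modules. The second applies to unbounded modules.

\vspace{0.3cm}
\noindent
\textbf{Appendix \ref{sec_bar}.} We recall the calculation of $\Tor^A(k,k)$ for a free DG algebra $A$ in characteristic zero.

\vspace{0.3cm}
\noindent
\textbf{Notation.}

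All DG algebras are graded-commutative. The grading is homological, so the differential $d$ has degree $-1$ and $M[n]_i=M_{i-n}$. We write $|x|$ for the degree of $x$. For a graded set $X$, we write $A[X]$ for an algebra which is exterior over $A$ on the odd elements of $X$ and polynomial on the even ones.

A complex is \emph{bounded} if it has finitely many non-zero homology groups. A DG $A$-module is \emph{perfect} if it lies in the thick subcategory of the derived category generated by $A$. The symbol $\simeq$ between complexes stands for an isomorphism in the derived category.

\vspace{0.3cm}
\noindent
\textbf{Assumptions.}

All fields have characteristic zero. In Section \ref{sec_rings} we consider homomorphisms and morphisms which satisfy one of the following conditions:
\begin{itemize}
\item \textit{(l)} $R\to S$ is a local homomorphism of Noetherian local rings, the residue field $k$ of $S$ has characteristic zero, and $D_n(S|R;k)=0$, for $n\gg0$.
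\item \textit{(s)} $R\to S$ satisfies (l) and is surjective.
\item \textit{(g)} $f\colon X\to Y$ is a separated morphism of finite type between Noetherian $\QQ$-schemes, and its cotangent complex is perfect.
\end{itemize}

\section{Elliptic extensions}\label{sec_elliptic}

Here we fix a class of DG algebras and single out those extensions for which duality is given by a residue.

\subsection{Models and their finite extensions}~\\

Let $k$ be a field of characteristic zero, $P=k[[t_1,\ldots,t_e]]$, and $\mm\subset P$ the maximal ideal. By a \emph{model} we mean a DG $P$-algebra $A=P[V]$ such that $V$ consists of variables of positive degree, finitely many in each degree, and $d(A_1)\subset\mm$. A model has an augmentation $A\to k$, whose kernel we denote by $\nn_A$. Each $H_i(A)$ is a finitely generated $P$-module.

A \emph{finite extension} is an inclusion of models $A\subset E=A[Z]$ with $Z$ finite. For degree reasons, the differential of $z\in Z$ involves only variables of degree less than $|z|$. Hence $E$ is a semi-free $A$-module with finitely many basis elements in each degree. We put
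$$
w(E/A)=\sum_{z\in Z,\ |z|\ \mathrm{odd}}|z|\ -\sum_{z\in Z,\ |z|\ \mathrm{even}}(|z|+1).
$$
This number is additive in towers of finite extensions.

The \emph{fiber} of the extension is the DG algebra $F=k\otimes_AE=k[Z]$. We denote by $\oO(F)$ the quotient of $F$ by the ideal generated by all odd elements and all boundaries. Let $v_1,\ldots,v_m$ be the even and $\eta_1,\ldots,\eta_l$ the odd elements of $Z$. Then
\begin{equation}\label{eqtn_O(F)}
\oO(F)=k[v_1,\ldots,v_m]/(f_1,\ldots,f_l),
\end{equation}
where $f_j$ is obtained from $d\eta_j\in F$ by setting the odd variables to zero.

\begin{DEF}\label{def_elliptic}
A finite extension with fiber $F$ is \emph{elliptic} if $\dim_k\oO(F)<\infty$.
\end{DEF}

The polynomials $f_j$ are weighted homogeneous. So the extension is elliptic if and only if the origin is their only common zero over the algebraic closure $\bar k$.

\subsection{Duality for elliptic extensions}~\\

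The next lemma is the homological form of a theorem of Halperin \cite{Hal}. We include a proof, since our fibers are not assumed to be minimal.

\begin{LEM}\label{lem_fiber}
Let $A\subset E$ be an elliptic extension with fiber $F$. Then $H(F)$ is finite dimensional and $\Hom_k(F,k)\simeq F[-w(E/A)]$ as DG $F$-modules.
\end{LEM}
\begin{proof}
We use the notation of (\ref{eqtn_O(F)}). For $I\subset\{1,\ldots,m\}$, let $F_I$ be obtained from $F$ by inverting the $v_i$, $i\in I$. The differential extends uniquely to $F_I$.

The differential lowers the number of odd factors of a monomial by at most one. The part which lowers it by exactly one is the Koszul differential $\sum f_j\,\partial/\partial\eta_j$. Filter $F_I$ by the number of odd factors minus the degree. This is a filtration by subcomplexes, finite in each degree. The associated graded complex is the Koszul complex of $f_1,\ldots,f_l$ over $k[v_1,\ldots,v_m]$, localized at the $v_i$, $i\in I$. Koszul homology is a finitely generated $\oO(F)$-module. Therefore $H(F)$ is finite dimensional, and $F_I$ is acyclic, for $I\neq\emptyset$.

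Consider the exact \v{C}ech sequence of DG $F$-modules
$$
0\to F\to\bigoplus_{|I|=1}F_I\to\ldots\to F_{\{1,\ldots,m\}}\to J\to0,
$$
where $J$ is the cokernel of the preceding map, and $J=F$ if $m=0$. It gives $J\simeq F[m]$. The module $J$ has a basis of the monomials in which all $v_i$ have negative exponents.

Let $\rho\colon J\to k$ take the coefficient of $\eta_1\cdots\eta_l(v_1\cdots v_m)^{-1}$. It vanishes on the image of $\partial/\partial z$, for any $z\in Z$. As $dz$ does not involve $z$, we have, for homogeneous $h$,
$$
dh=\sum_{z\in Z}dz\cdot\frac{\partial h}{\partial z}=\sum_{z\in Z}\pm\frac{\partial}{\partial z}(dz\cdot h).
$$
Hence $\rho\circ d=0$. The pairing $(h,f)\mapsto\rho(hf)$ of $J$ with $F$ is perfect in each degree. It gives an isomorphism of DG $F$-modules $J\simeq\Hom_k(F,k)[\sigma]$, where $\sigma=\sum|\eta_j|-\sum|v_i|$. Finally, $\sigma-m=w(E/A)$.
\end{proof}

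\begin{PROP}\label{prop_elliptic}
Let $A\subset E$ be an elliptic extension. Then $E$ is a perfect $A$-module and, for any DG $A$-module $U$, there is an isomorphism of DG $E$-modules
\begin{equation}\label{eqtn_elliptic}
\RHom_A(E,U)\simeq E\otimes^L_AU\,[-w(E/A)].
\end{equation}
In particular, if $A$ is bounded, then so is $E$.
\end{PROP}
\begin{proof}
Let $F$ be the fiber and $w=w(E/A)$. Since $k\otimes^L_AE=F$ has finite dimensional homology, $E$ is perfect by Lemma \ref{lem_Nakayama}. So is $\omega=\RHom_A(E,A)$. By Lemma \ref{lem_fiber},
$$
F\otimes^L_E\omega\simeq k\otimes^L_A\omega\simeq\RHom_A(E,k)=\Hom_k(F,k)\simeq F[-w]
$$
as DG $F$-modules. Hence $k\otimes^L_E\omega\simeq k[-w]$, and Lemma \ref{lem_Nakayama}, applied over $E$, gives $\omega\simeq E[-w]$. As $E$ is perfect, $\RHom_A(E,U)\simeq\omega\otimes^L_AU$.
\end{proof}

\section{Adjunction of an even variable}\label{sec_even}

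Throughout this section $y$ is a variable of even degree $r\geq2$. We first prove duality for a bounded algebra in which $y$ is the last variable. Then we consider the case when $y$ is followed by an elliptic extension.

\subsection{Duality for one even variable}~\\

Let $W\subset L=W[y]$ be a finite extension. The $W$-linear derivation $\partial=\partial/\partial y$ of $L$ commutes with $d$, because $dy\in W$. In characteristic zero it is surjective, so sequence
\begin{equation}\label{eqtn_Wang}
0\to W\to L\xrightarrow{\ \partial\ }L[r]\to0
\end{equation}
of DG $W$-modules is exact.

\begin{PROP}\label{prop_even}
Assume that $L=W[y]$ is bounded. Then $W$ is bounded and
$$
\RHom_W(L,W)\simeq L[r-1]
$$
as DG $L$-modules.
\end{PROP}
\begin{proof}
The first claim follows from (\ref{eqtn_Wang}).

Every homogeneous $W$-linear map $L\to L$ is uniquely a series $\sum_{n\geq0}b_n\partial^n$ with $b_n\in L$. Since $\partial$ is a cycle, we have an isomorphism of complexes
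$$
\Hom_W(L,L)=\prod_{n\geq0}L\,\partial^n .
$$
The finite sums form the Weyl algebra
$$
\mathcal D=\bigoplus_{n\geq0}L\,\partial^n=\bigoplus_{n\geq0}\partial^nL .
$$
As $L$ is bounded, in any given degree only finitely many of the complexes $L\,\partial^n=L[-nr]$ have non-zero homology. Therefore the inclusion $\mathcal D\subset\Hom_W(L,L)$ is a quasi-isomorphism. It is linear for the right action of $L$ and commutes with the left multiplication by $\partial$.

Apply $\Hom_W(L,-)$ to (\ref{eqtn_Wang}). Since $L$ is semi-free over $W$, we get an exact triangle of right DG $L$-modules
$$
\RHom_W(L,W)\to\mathcal D\xrightarrow{\ \partial\cdot\ }\mathcal D[r]\to\RHom_W(L,W)[1].
$$
The left multiplication by $\partial$ is injective on $\mathcal D$, and $\mathcal D/\partial\mathcal D\simeq L$.
\end{proof}

\subsection{The case of a non-spherical cycle}~\\

Let $A$ be a model, not necessarily bounded, and $A\subset A[y]$ a finite extension. The cycle $a=dy$ belongs to $\nn_A$. We say that $a$ is \emph{spherical} if its class in the homology of the complex $\nn_A/\nn_A^2$ is not zero.

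\begin{PROP}\label{prop_nilpotent}
Let $A[y]\subset E$ be an elliptic extension with $E$ bounded. If $a=dy$ is not spherical, then the extension $A\subset E$ is elliptic.
\end{PROP}
\begin{proof}
Put $F=k\otimes_AE$. The element $y$ is a cycle in $F$. We first show that its class is annihilated by the ring homomorphism
\begin{equation}\label{eqtn_to_Tor}
H(F)\to H(F\otimes^L_Ek).
\end{equation}
Let $N=\BAR(A)\otimes_kA$ be the bar resolution of $k$ over $A$ (see Appendix \ref{sec_bar}). Then $N\otimes_AE$ is a semi-free resolution of $F$ over $E$, and (\ref{eqtn_to_Tor}) is induced by
$$
N\otimes_AE\to N\otimes_Ak=\BAR(A).
$$
For a suitable sign, $[\,]\otimes y\pm[a]\otimes1$ is a cycle of $N\otimes_AE$. It lifts $y\in F$, and its image in $\BAR(A)$ is $\pm[a]$. The latter is a boundary by Lemma \ref{lem_bar}.

It follows that $F[y^{-1}]\otimes^L_Ek$ is acyclic. Let $K$ be the Koszul complex of $t_1,\ldots,t_e$ over $P$. As $E$ is bounded, Lemma \ref{lem_unbounded} shows that $K\otimes_PF[y^{-1}]$ is acyclic. The $t_i$ act on $F$ by zero, so this complex is a direct sum of shifts of $F[y^{-1}]$. Thus $F[y^{-1}]$ is acyclic, i.e. a power of $y$ is a boundary in $F$.

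Hence $y$ is nilpotent in $\oO(F)$. The ring $\oO(F)/(y)=\oO(F/yF)$ is finite dimensional, because $F/yF$ is the fiber of $A[y]\subset E$. Therefore $\oO(F)$ is finite dimensional.
\end{proof}

\subsection{The prolongation along $y$}~\\

We turn to the case of a spherical cycle. First, we make a convenient choice of variables.

\begin{LEM}\label{lem_variables}
Assume that $a=dy$ is spherical, and let $A[y]\subset E$ be a finite extension. Then one can write $E=A[y][Z]$ in such a way that $dz$ belongs to the ideal of $E$ generated by $\nn_A$ and $Z$, for all $z\in Z$.
\end{LEM}
\begin{proof}
Choose a linear form on the degree $r-1$ part of $\nn_A/\nn_A^2$ which vanishes on the boundaries and takes the value $1$ on $a$. It defines a homomorphism of augmented DG algebras
$$
A\to A/\nn_A^2=k\oplus\nn_A/\nn_A^2\to k\oplus k\ve,\qquad|\ve|=r-1,
$$
which takes $a$ to $\ve$. Let $C=k[\ve,y]$, with $dy=\ve$. We get a homomorphism $s\colon A[y]\to C$. Note that $H_i(C)=0$, for $i>0$, as $k$ has characteristic zero.

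Write $E=A[y][Z']$. We extend $s$ to $E$ by induction on the degree of $z\in Z'$. If $|z|=1$, then $dz\in\mm$, so $s(dz)=0$ and we put $s(z)=0$. If $|z|>1$, then $s(dz)$ is a cycle of positive degree in $C$, and we choose $s(z)$ with $ds(z)=s(dz)$.

Let $\bar s\colon E\to C/(\ve)=k[y]$ be the reduction of $s$. We regard $k[y]$ as a graded subalgebra of $E$, and put $Z=\{z-\bar s(z)\,|\,z\in Z'\}$. The kernel of $\bar s$ is generated by $\nn_A$ and $Z$. It contains all boundaries, since $C/(\ve)$ has zero differential.
\end{proof}

The following proposition is the key step of the paper.

\begin{PROP}\label{prop_prolongation}
Assume that $a=dy$ is spherical, and let $A[y]\subset E$ be an elliptic extension. Then there is a commutative diagram of finite extensions
\begin{equation}\label{eqtn_prolongation}
\xymatrix{A\ar[r]\ar[d]&A[y]\ar[r]&E\ar[d]^{\iota}\\ W\ar[rr]&&W[y]}
\end{equation}
in which $W[y]=W\otimes_AA[y]$ and both vertical extensions are elliptic.
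\end{PROP}
\begin{proof}
\emph{Construction.} Choose $Z$ as in Lemma \ref{lem_variables}. For $z\in Z$ and $n\geq0$ such that $|z|-nr>0$, let $z_n$ be a new variable of degree $|z|-nr$. For all other $n$, put $z_n=0$. Let $W$ be the graded algebra obtained by adjoining these finitely many variables to $A$. Define a homomorphism of graded $A[y]$-algebras
$$
\iota\colon E\to W[y],\qquad\iota(z)=\sum_{n\geq0}z_ny^n .
$$
It identifies $W[y]$ with the free algebra over $E$ on the variables $z_n$ with $n\geq1$.

For $z\in Z$, write $\iota(dz)=\sum_nc_n(z)y^n$, with $c_n(z)\in W$. Extend the differential of $A[y]$ to a derivation of $W[y]$ by the following formula for the variables $z_n$:
\begin{equation}\label{eqtn_dz_n}
dz_n=c_n(z)-(-1)^{|z|}(n+1)\,z_{n+1}\,a .
\end{equation}
If $|z|-nr\leq0$, then $c_n(z)$ has negative degree. Thus (\ref{eqtn_dz_n}) holds for those $n$ too, both sides being zero. Comparing the coefficients of $y^n$, we get $d\iota(z)=\iota(dz)$. Hence $d\iota=\iota d$.

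The derivation $d^2$ vanishes on $\iota(E)$, in particular on $A[y]$, and preserves $W$. Therefore
$$
0=d^2\iota(z)=\sum_nd^2(z_n)\,y^n
$$
implies that $d^2z_n=0$, for all $n$. So $W$ and $W[y]$ are DG algebras.

They are models. Indeed, by the choice of $Z$, every $c_n(z)$ lies in the ideal of $W$ generated by $\nn_A$ and the new variables. If $|z_n|=1$, then $dz_n=c_n(z)$ has degree zero, hence it lies in $\mm$. We have constructed diagram (\ref{eqtn_prolongation}).

\emph{The extension $A\subset W$ is elliptic.} Put $G=k\otimes_AW$ and $F=k\otimes_AE$. Then $\iota$ induces a homomorphism of DG algebras $F\to G[y]$, where now $dy=0$. Let
$$
\Gamma=\Spec(\bar k\otimes_k\oO(F)).
$$
It is a closed subscheme of the affine space whose coordinates are $y$ and the even elements of $Z$. It is stable under the action of $\mathbb G_m$ given by the degrees. Since $A[y]\subset E$ is elliptic, the graded ring $\oO(F)$ is finite over $k[y]$. So $\dim\Gamma\leq1$.

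Let $p\colon\oO(G)\to\bar k$ be a homomorphism of $k$-algebras. The composite $F\to G[y]\to\bar k[y]$ annihilates odd elements and boundaries. This means that the graph of the polynomial functions
$$
\varphi_z(y)=\sum_np(z_n)\,y^n,\qquad z\in Z,\ |z|\ \textrm{even},
$$
is contained in $\Gamma$. The graph is a closed irreducible curve, hence an irreducible component of $\Gamma$. As $\mathbb G_m$ is connected, it preserves this component:
$$
\varphi_z(\lambda^ry)=\lambda^{|z|}\varphi_z(y),\qquad\textrm{for all }\lambda\in\bar k^*.
$$
Therefore $p(z_n)=0$ unless $nr=|z|$. There are no variables $z_n$ with $nr=|z|$, so $p$ is the origin. Thus $\oO(G)$ is finite dimensional.

\emph{The extension $E\subset W[y]$ is elliptic.} Its fiber $G'$ is the quotient of $G[y]$ by $y$ and the elements $\iota(z)$. Equivalently, $G'$ is the quotient of the DG algebra $G$ by the elements $z_0$. Hence $\oO(G')$ is a quotient of $\oO(G)$.
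\end{proof}

\section{Duality for bounded extensions}\label{sec_duality}

In this section $A$ is a bounded model. We prove that every bounded finite extension of $A$ is self-dual. To this end, we check that self-duality passes from $W$ to $W[y]$ and from $W[y]$ to $E$ in diagram (\ref{eqtn_prolongation}).

\subsection{Self-dual extensions}~\\

We say that a DG $A$-module $M$ is \emph{finite} if $\bigoplus_iH_i(M)$ is a finitely generated $P$-module. Thus $A$ itself is finite. Let $E$ be a finite extension of $A$ and $M$ a finite module. Then
\begin{equation}\label{eqtn_two_complexes}
E\otimes^L_AM\qquad\textrm{and}\qquad\RHom_A(E,M)
\end{equation}
have finitely generated homology in each degree. The homology of the first vanishes in degrees $\ll0$, and that of the second in degrees $\gg0$. Indeed, by truncation one reduces to the case of an $H_0(A)$-module $M$, where it suffices to recall that $E$ has finitely many basis elements in each degree.

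For DG $A$-modules $N$ and $M$, we put $N^*=\RHom_A(N,A)$ and denote by
$$
T(N,M)=\Cone\big(N^*\otimes^L_AM\to\RHom_A(N,M)\big)
$$
the cone of the evaluation morphism. It is an exact functor of $N$, and it vanishes for perfect $N$.

\begin{DEF}\label{def_self_dual}
A bounded finite extension $E$ of $A$ is \emph{self-dual} if
\begin{enumerate}
\item[(i)] $E^*\simeq E[-g(E)]$ as DG $E$-modules, for some integer $g(E)$;
\item[(ii)] $T(E,M)\simeq0$, for every finite $M$ such that at least one of the complexes (\ref{eqtn_two_complexes}) is bounded.
\end{enumerate}
In this case we put $\delta(E)=g(E)-w(E/A)$.
\end{DEF}

By Proposition \ref{prop_elliptic}, an elliptic extension $E$ of $A$ is self-dual, with $\delta(E)=0$.

\begin{LEM}\label{lem_up}
Let $W$ be a self-dual extension of $A$, and let $L=W[y]$ be obtained by adjoining one even variable. If $L$ is bounded, then it is self-dual and $\delta(L)=\delta(W)+2$.
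\end{LEM}
\begin{proof}
Let $r=|y|$. By adjunction and Proposition \ref{prop_even},
$$
L^*\simeq\RHom_W(L,W^*)\simeq\RHom_W(L,W)[-g(W)]\simeq L[r-1-g(W)].
$$
This gives (i). The formula for $\delta$ follows, as $w(L/W)=-r-1$.

For (ii) we use the familiar reduction of complexity, cf. \cite{Be}. Let $M$ be finite, and assume that $L\otimes^L_AM$ or $\RHom_A(L,M)$ is bounded. Sequence (\ref{eqtn_Wang}) shows that the same holds with $W$ in place of $L$. So $T(W,M)\simeq0$, and (\ref{eqtn_Wang}) yields
$$
T(L,M)\simeq T(L,M)[r].
$$
On the other hand, $T(L,M)$ is the cone of a morphism from a shift of $L\otimes^L_AM$ to $\RHom_A(L,M)$. One of these complexes is bounded, and the other is bounded on one side. Hence the homology of $T(L,M)$ is both periodic and bounded on one side, i.e. it is zero.
\end{proof}

\begin{LEM}\label{lem_down}
Let $E$ be a bounded finite extension of $A$, and $E\subset L$ an elliptic extension. If $L$ is self-dual, then so is $E$, and $\delta(E)=\delta(L)$.
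\end{LEM}
\begin{proof}
Put $w=w(L/E)$. By adjunction and Proposition \ref{prop_elliptic},
$$
L[-g(L)]\simeq L^*\simeq\RHom_E(L,E^*)\simeq L\otimes^L_EE^*[-w].
$$
Applying $k\otimes^L_L(-)$, we get $k\otimes^L_EE^*\simeq k[w-g(L)]$. The module $E^*$ has finitely generated homology in each degree, so it is bounded by Lemma \ref{lem_unbounded}. Then Lemma \ref{lem_Nakayama} gives $E^*\simeq E[w-g(L)]$. This proves (i) and the formula for $\delta$.

Let $M$ be finite, and assume that one of the complexes (\ref{eqtn_two_complexes}) is bounded. Since $L$ is perfect over $E$, the same holds with $L$ in place of $E$. So $T(L,M)\simeq0$. Using again that $L$ is perfect over $E$, we have
$$
T(L,M)\simeq\RHom_E(L,T(E,M))\simeq L\otimes^L_ET(E,M)[-w].
$$
Hence $k\otimes^L_ET(E,M)\simeq0$. In view of (i), the module $T(E,M)$ has finitely generated homology in each degree. It is acyclic by Lemma \ref{lem_unbounded}.
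\end{proof}

\subsection{The duality theorem}~\\

\begin{THM}\label{thm_main}
Let $A\subset B=A[X]$ be a finite extension with both $A$ and $B$ bounded. Then $B$ is self-dual. More precisely,
$$
\RHom_A(B,A)\simeq B[-w(B/A)-2c],
$$
for an integer $c$ between zero and the number of even elements of $X$.
\end{THM}
\begin{proof}
Order the elements $x_1,\ldots,x_N$ of $X$ by degree, and put $A^{(j)}=A[x_1,\ldots,x_j]$. Let $e_j$ be the number of even elements among $x_1,\ldots,x_j$. We prove the following statement by induction on $j$.
\begin{quote}
\emph{Every bounded elliptic extension $E$ of $A^{(j)}$ is a self-dual extension of $A$, and $\delta(E)\in\{0,2,\ldots,2e_j\}$.}
\end{quote}
For $j=N$ and $E=B$ this is the theorem. For $j=0$ it follows from Proposition \ref{prop_elliptic}.

Let $j>0$. If $x_j$ is odd, then the fibers of $E$ over $A^{(j-1)}$ and over $A^{(j)}$ have the same ring (\ref{eqtn_O(F)}). So $E$ is elliptic over $A^{(j-1)}$, and the induction hypothesis applies.

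Assume that $y=x_j$ is even. If the cycle $dy\in A^{(j-1)}$ is not spherical, then $E$ is again elliptic over $A^{(j-1)}$, by Proposition \ref{prop_nilpotent}.

If $dy$ is spherical, Proposition \ref{prop_prolongation} provides elliptic extensions $A^{(j-1)}\subset W$ and $E\subset W[y]$. The algebra $W[y]$ is bounded by Proposition \ref{prop_elliptic}. Then $W$ is bounded by Proposition \ref{prop_even}, hence self-dual by the induction hypothesis. Lemma \ref{lem_up} shows that $W[y]$ is self-dual. Finally, Lemma \ref{lem_down} shows that $E$ is self-dual, with $\delta(E)=\delta(W)+2$.
\end{proof}

\begin{REM}\label{rem_examples}
Both extreme values of $c$ occur, for any even degree $r$ of $y$. For $A=k$ and $B=k[y,\eta]$ with $d\eta=y^2$, we have $c=0$. For the exterior algebra $A=k[\ve]$ and $B=A[y]\simeq k$ with $dy=\ve$, we have $c=1$, and $B$ is not perfect over $A$. The extension $k\subset k[y]$ shows that the boundedness of $B$ cannot be omitted.
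\end{REM}

\section{Homomorphisms of finite Andr\'e--Quillen dimension}\label{sec_rings}

We apply Theorem \ref{thm_main} to rings. Surjections are treated first. The other cases reduce to them by factorization.

\subsection{Surjective homomorphisms}~\\

Let $R\to S$ be a surjection of Noetherian local rings with residue field $k$ of characteristic zero. It has a minimal model, i.e. a resolution $R[X]\to S$ with decomposable differential, where $X$ consists of variables of positive degree, finitely many in each degree \cite[Section 7.2]{Av1}. The number of variables of degree $n$ equals
$$
d_n=\dim_kD_n(S|R;k),
$$
see \cite[Section 9]{Qu} and \cite[Section 4]{Av2}. Thus condition (s) says that $X$ is finite.

The depth of a complex $N$ over $R$ is the least $i$ such that $\Ext^i_R(k,N)\neq0$.

\begin{THM}\label{thm_surjective}
Let $R\to S$ satisfy (s), and put $g=\depth R-\depth S$.
\begin{enumerate}
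\item[(i)] $\RHom_R(S,R)\simeq S[-g]$.
\item[(ii)] Let $M\neq0$ be a finitely generated $R$-module. Then $\Tor^R_i(S,M)=0$, for $i\gg0$, if and only if $\Ext^i_R(S,M)=0$, for $i\gg0$. In this case
$$
\RHom_R(S,M)\simeq S\otimes^L_RM\,[-g]
$$
and $\depth_S(S\otimes^L_RM)=\depth_RM-g$.
\end{enumerate}
\end{THM}
\begin{proof}
We show that $\RHom_R(S,R)$ has a single homology module, which is free of rank one over $S$. We also show that the evaluation morphism
\begin{equation}\label{eqtn_evaluation}
\RHom_R(S,R)\otimes^L_RM\to\RHom_R(S,M)
\end{equation}
is an isomorphism under either of the vanishing conditions of (ii). Both claims can be checked after completion, and $\widehat R\otimes_RR[X]$ is a resolution of $\widehat S$. So we assume that $R$ is complete.

By Cohen's theorem $R$ is a quotient of $P=k[[t_1,\ldots,t_e]]$. Adjoining variables to kill homology, we get a model $A$ and a surjective quasi-isomorphism $A\to R$. A surjective quasi-isomorphism is surjective on cycles, and it remains a surjective quasi-isomorphism after the adjunction of a variable to both sides. Hence we can lift the variables of $X$ one at a time, and obtain a finite extension $B=A[X]$ with $R\otimes_AB=R[X]$. Then $A\simeq R$ and $B\simeq S$ are bounded. The two claims are conditions (i) and (ii) of Definition \ref{def_self_dual} for $B$, so they follow from Theorem \ref{thm_main}.

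Thus $\RHom_R(S,R)\simeq S[-g']$, for some $g'$. For any $M$, adjunction gives
\begin{equation}\label{eqtn_adjunction}
\RHom_S(k,\RHom_R(S,M))\simeq\RHom_R(k,M).
\end{equation}
For $M=R$ this reads
\begin{equation}\label{eqtn_Bass}
\Ext^i_S(k,S)\simeq\Ext^{i+g'}_R(k,R),
\end{equation}
so $g'=g$. This proves (i). Statement (ii) follows from (\ref{eqtn_evaluation}) and (\ref{eqtn_adjunction}), since $S\otimes^L_RM$ has no homology in negative degrees and $\RHom_R(S,M)$ has none in positive degrees.
\end{proof}

\begin{REM}\label{rem_formula}
Theorem \ref{thm_main} also gives the formula
$$
\depth R-\depth S=\sum_{n\ \mathrm{odd}}n\,d_n-\sum_{n\ \mathrm{even}}(n+1)\,d_n+2c,\qquad0\leq c\leq\sum_{n\ \mathrm{even}}d_n .
$$
In particular, $\depth R-\depth S$ is congruent modulo two to the Euler characteristic of the cotangent complex. For a quasi-complete intersection the left hand side is known to be $d_1-d_2$ \cite{AHS}, i.e. $c=d_2$.
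\end{REM}

Recall that a finitely generated $R$-module $N$ has \emph{finite Gorenstein dimension} if $\RHom_R(N,R)$ is bounded and the biduality morphism $N\to\RHom_R(\RHom_R(N,R),R)$ is an isomorphism, cf. \cite{AF}. A local ring is \emph{G-regular} if every such module has finite projective dimension \cite{Tak}. Golod rings other than singular hypersurfaces are examples \cite{AM}.

\begin{COR}\label{cor_G_regular}
Let $R\to S$ satisfy (s). Then $S$ has finite Gorenstein dimension over $R$. If $R$ is G-regular, then the kernel of $R\to S$ is generated by a regular sequence, hence $D_n(S|R;-)=0$, for $n\geq2$.
\end{COR}
\begin{proof}
Put $\omega=\RHom_R(S,R)$. Adjunction identifies the biduality morphism of $S$ with the homothety $S\to\RHom_S(\omega,\omega)$. It is an isomorphism by Theorem \ref{thm_surjective}(i). If $R$ is G-regular, it follows that $S$ has finite projective dimension. A surjection of finite projective dimension which satisfies (s) has its kernel generated by a regular sequence \cite{AH,Av2}.
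\end{proof}

\subsection{Local homomorphisms and morphisms of schemes}~\\

Any local homomorphism $R\to S$ of Noetherian local rings has a \emph{Cohen factorization} $R\to R'\to\widehat S$ \cite{AFH}. Here $R'$ is a complete Noetherian local ring, flat over $R$ with regular closed fiber, and $R'\to\widehat S$ is surjective. The homomorphism is \emph{quasi-Gorenstein} if $\RHom_{R'}(\widehat S,R')$ is a shift of $\widehat S$, see \cite{AF}.

The Bass numbers of a local ring $S$ with residue field $k$ are $\mu^i(S)=\dim_k\Ext^i_S(k,S)$.

\begin{THM}\label{thm_local}
Let $R\to S$ satisfy (l). Then it is quasi-Gorenstein, and
\begin{align*}
\mu^{i+\depth S}(S)&=\mu^{i+\depth R}(R),\quad\textrm{for all }i,\\
\dim S-\depth S&\leq\dim R-\depth R.
\end{align*}
In particular, $R$ is Gorenstein if and only if $S$ is. If $R$ is Cohen--Macaulay, then $S$ is Cohen--Macaulay of the same type.
\end{THM}
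\begin{proof}
For a Cohen factorization we have $D_n(\widehat S|R';k)\simeq D_n(S|R;k)$, for $n\geq2$ \cite[Section 1]{Av2}. So $R'\to\widehat S$ satisfies (s), and the homomorphism is quasi-Gorenstein by Theorem \ref{thm_surjective}(i).

The sequence of Bass numbers counted from the depth, and the difference between dimension and depth, are preserved by flat local homomorphisms with regular closed fiber (see \cite{FT} for the Bass numbers). Therefore we may replace $R\to S$ by $R'\to\widehat S$. The equality of Bass numbers is then (\ref{eqtn_Bass}).

By Theorem \ref{thm_surjective}(i), the grade of the kernel of $R\to S$ equals $\depth R-\depth S$. The grade is at most the height, which is at most $\dim R-\dim S$. This gives the inequality. The last claims follow, because a local ring is Gorenstein if and only if almost all of its Bass numbers vanish.
\end{proof}

\begin{THM}\label{thm_schemes}
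Let $f\colon X\to Y$ satisfy (g). Then the restriction of $f^!\oO_Y$ to any connected component of $X$ is a shift of a line bundle.
\end{THM}
\begin{proof}
It suffices to prove that $f^!\oO_Y$ is locally a shift of a line bundle. So we assume that $Y=\Spec R$ and $X=\Spec S$, where $S$ is a quotient of $R'=R[u_1,\ldots,u_n]$. Then $f^!\oO_Y$ is given by $\RHom_{R'}(S,R')[n]$. By the transitivity triangle, the cotangent complex of $R'\to S$ is perfect. Hence the localization of $R'\to S$ at any prime of $S$ satisfies (s).

By Theorem \ref{thm_surjective}(i), at each point of $X$ exactly one of the finitely generated modules $\Ext^i_{R'}(S,R')$ has a non-zero stalk, and this stalk is free of rank one. The supports of these modules are closed and disjoint, and they cover $X$. Each irreducible component of $X$ lies in one of them. So only finitely many are non-empty, and they are open.
\end{proof}

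\appendix

\section{Nakayama's lemma for DG modules}\label{sec_Nakayama}

\begin{LEM}\label{lem_Nakayama}
Let $A$ be a model and $M$ a DG $A$-module such that all $H_i(M)$ are finitely generated over $P$ and $H_i(M)=0$, for $i\ll0$. If $H(k\otimes^L_AM)$ is finite dimensional, then $M$ is perfect. If $k\otimes^L_AM\simeq k[n]$, then $M\simeq A[n]$.
\end{LEM}
\begin{proof}
Assume that $M$ is not acyclic, and let $H_n(M)$ be its lowest non-zero homology. The lowest homology of $k\otimes^L_AM$ is then $k\otimes_PH_n(M)\neq0$, in degree $n$. Let $b$ be its dimension. A minimal set of generators of $H_n(M)$ gives a morphism $A[n]^{\oplus b}\to M$. Its cone $M'$ satisfies the same assumptions as $M$, and
$$
\dim_kH(k\otimes^L_AM')=\dim_kH(k\otimes^L_AM)-b .
$$
Both claims follow by induction on this dimension.
\end{proof}

Let $K$ be the Koszul complex of $t_1,\ldots,t_e$ over $P$. The use of $K$ in the next lemma follows W. Dwyer, J. Greenlees and S. Iyengar \cite{DGI}.

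\begin{LEM}\label{lem_unbounded}
Let $A$ be a bounded model and $M$ any DG $A$-module. If $k\otimes^L_AM$ is acyclic, respectively bounded, then so is $K\otimes_PM$. If in addition all $H_i(M)$ are finitely generated over $P$, then so is $M$.
\end{LEM}
\begin{proof}
The total homology of the DG $A$-module $K\otimes_PA$ is finitely generated and annihilated by $\mm$. By truncation, this module lies in the thick subcategory generated by $k$. As $K\otimes_PM\simeq(K\otimes_PA)\otimes^L_AM$, the first claim follows.

For $t\in\mm$, the module $H_i(M)/tH_i(M)$ embeds into the $i$-th homology of the cone of $t\colon M\to M$. If the homology of $M$ is finitely generated in each degree, the same holds for this cone. Applying the usual Nakayama's lemma $e$ times, we see that $H_i(M)\neq0$ implies $H_i(K\otimes_PM)\neq0$.
\end{proof}

\section{The bar construction of a model}\label{sec_bar}

Let $A$ be a model and $Q=\nn_A/\nn_A^2$. The reduced bar construction
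$$
\BAR(A)=\bigoplus_{n\geq0}(\nn_A[1])^{\otimes n}
$$
of the augmented DG $k$-algebra $A$ represents $k\otimes^L_Ak$. The twisted tensor product $\BAR(A)\otimes_kA$ is a semi-free resolution of $k$, in which $d([a]\otimes1)=\pm[\,]\otimes a$, for a cycle $a\in\nn_A$. The following is a form of Quillen's decomposition of $\Tor$ in characteristic zero \cite{Qu}.

\begin{LEM}\label{lem_bar}
The map
$$
\pi\colon\BAR(A)\to\Sym_k(Q[1]),\qquad[a_1|\ldots|a_n]\mapsto\frac1{n!}\,\bar a_1\cdots\bar a_n,
$$
where $\bar a_i$ is the class of $a_i$ in $Q[1]$, is a quasi-isomorphism. In particular, if a cycle $a\in\nn_A$ has zero class in $H(Q)$, then $[a]$ is a boundary in $\BAR(A)$.
\end{LEM}
\begin{proof}
The differential of $\BAR(A)$ is the sum of the internal differential, induced by that of $A$, and of terms which multiply two adjacent entries. The map $\pi$ commutes with the former and annihilates the latter. So it is a morphism of complexes. It is also multiplicative for the shuffle product.

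Filter both sides by the sum of the degrees of the $a_i$. The filtrations are finite in each degree, and the passage to the associated graded complexes replaces the differential of $A$ by zero. We may thus assume that $A=P[V]$ has zero differential. The Koszul resolution shows that $\Tor^A(k,k)$ is then the free graded-commutative algebra on its part $Q[1]$ of bar length one, as $k$ has characteristic zero. The map $H(\pi)$ is an algebra homomorphism which is the identity on $Q[1]$, hence an isomorphism.
\end{proof}

\end{document}
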